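# An effective adelic Mumford–Tate theorem for the unipotent part of a 1-motive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jossen proved that the $\ell$-adic Galois image of a 1-motive contains an open subgroup of the unipotent radical of its Mumford–Tate group. Over number fields we bound the adelic index, unconditionally and uniformly in the 1-motive. The bound is polynomial in the degree of the field and in the Faltings height of the abelian part. Its dependence on the height of the 1-motive is optimal. The main new ingredient is a polynomial bound in the Bogomolov–Serre theorem on homotheties, valid for all abelian varieties and at all primes.

## 1. Introduction

Let $K\subset\mathbb C$ be a number field of degree $d$, with absolute Galois group $\Gamma_K$. Let $M$ be a 1-motive over $K$ with lattice of rank $r$, abelian part $A$ of dimension $g$, and torus of dimension $s$. Write $TM$ for its integral Hodge realisation and $\rho_M=(\rho_{M,\ell})_\ell$ for the Galois action on $\hat TM=TM\otimes\hat{\mathbb Z}$.

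Let $\mathcal W\subset \mathrm{GL}(TM)$ be the group of automorphisms that preserve the weight filtration and act trivially on its graded pieces. Let $U_M\subset\mathcal W_{\mathbb Q}$ be the unipotent radical of the Mumford–Tate group. Put
$$U_M(\hat{\mathbb Z})=U_M(\mathbb A_f)\cap\mathcal W(\hat{\mathbb Z}),\qquad N_M=\rho_M(\Gamma_K)\cap\mathcal W(\hat{\mathbb Z}).$$

### 1.1. Previous results

Jossen [Jo, Theorems 1 and 2] proved the following, over any finitely generated subfield of $\mathbb C$.

> **(J)** For every prime $\ell$, the group $\rho_{M,\ell}(\Gamma_K)\cap\mathcal W(\mathbb Q_\ell)$ is an open subgroup of $U_M(\mathbb Q_\ell)$. Moreover $\operatorname{Lie}U_M$ is the rational Hodge realisation of a semiabelian variety $P(M)$.

He also showed that this open subgroup is $U_M(\mathbb Z_\ell)$ for almost all $\ell$ [Jo, Theorem 6.2]. He bounds neither the exceptional primes nor the indices.

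For products of an abelian variety and a torus, this is the Kummer theory of Ribet, Bertrand and Hindry [Ri79, Be, Hi], whose constants depend on $(A,K)$ in an unspecified way. Effective versions are known for elliptic curves [LT].

These arguments use homotheties. Bogomolov [Bo] and Serre [Se86] proved that $\rho_A(\Gamma_K)$ contains all $c$-th powers of $\hat{\mathbb Z}^\times$, for some integer $c=c(A,K)$. The following is known about this constant.

- For large $\ell$, the $\ell$-adic exponent is bounded in terms of $g$ (Wintenberger [Wi]). Zywina [Zy] made "large" effective in terms of $d$, the Faltings height, and the norm of an auxiliary prime. See also Galateau–Martínez [GM].
- Bounds covering all primes are known for elliptic curves and for CM abelian varieties [Lo15, Lo17].
- Richard and Yafaev [RY] made Ribet's argument quantitative. They proved versions of Serre's and Ribet's theorems that are uniform on the hybrid orbit of a fixed abelian variety.

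To my knowledge, no effective bound in terms of degree and heights was known for a general $A$, either for $c(A,K)$ or for $[U_M(\hat{\mathbb Z}):N_M]$. This includes the case $M=[\mathbb Z\to A]$.

### 1.2. New results

Let $h_F$ be the stable Faltings height, and put
$$\Xi=\Xi(A/K)=\max(2,\ d,\ h_F(A)).$$

A *framing* of $M$ consists of a basis of its lattice, a basis of the character group of its torus, and a principal polarisation of $A$, all over $\bar K$. If $A$ has no principal polarisation, we use Zarhin's trick and replace $M$ by $M\oplus A^3\oplus(A^\vee)^4$. This leaves $U_M(\hat{\mathbb Z})$, $N_M$ and $\dim P(M)$ unchanged, and multiplies $h_F$ by $8$.

Let $\mathcal P$ be the Poincaré bundle on $A\times A$, with its canonical metric $\|\cdot\|_w$ at each place $w$. By [De, §10.2], a framed 1-motive amounts to points $b_1,\dots,b_{r+s}$ of $A$ together with nonzero vectors $\psi_{ij}\in\mathcal P_{(b_i,b_{r+j})}$ for $i\le r$ and $j\le s$. Computing over any field of definition of these data, set
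$$\hat h(M)=\sum_{i=1}^{r+s}\hat h(b_i)+\sum_{i,j}\sum_w\frac{[K_w:\mathbb Q_w]}{[K:\mathbb Q]}\,\bigl|\log\|\psi_{ij}\|_w\bigr|,$$
where $\hat h(b_i)$ is the Néron–Tate height. For $[\mathbb Z\to A]$ this is the Néron–Tate height of the point. For $[\mathbb Z\to\mathbb G_m]$ it is twice the Weil height.

**Theorem A.** *There is an effectively computable $\kappa$, depending only on $r+2g+s$, such that every framed 1-motive over a number field satisfies*
$$[U_M(\hat{\mathbb Z}):N_M]\ \le\ \Xi^{\kappa}\,\hat h(M)^{\dim P(M)}\qquad(\text{with }0^0=1).$$
*The exponent $\dim P(M)$ is optimal for every $M$. If the framing is defined over $K$, there are framed 1-motives $M_k$ over $K$, for $k\ge1$, with $M_1=M$, with the same graded pieces and the same $\dim P$, such that*
$$\hat h(M_k)=k^2\hat h(M),\qquad [U_{M_k}(\hat{\mathbb Z}):N_{M_k}]\gg_M k^{2\dim P(M)}.$$

**Theorem B.** *For each $g\geq 1$ there are effectively computable integers $e$ and $\kappa$ such that, for every abelian variety $A$ of dimension $g$ over a number field $K$,*
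$$\bigl[\hat{\mathbb Z}^\times:\{a\in\hat{\mathbb Z}^\times: a^e\in\rho_A(\Gamma_K)\}\bigr]\le\Xi^\kappa .$$
*In particular one can take $c(A,K)\le e\,\Xi^\kappa$.*

Neither theorem assumes GRH or the Mumford–Tate conjecture for $A$. We use (J) as an input. The exponents $\kappa$ are effective, but we do not compute them. Section 6 gives consequences for division fields and for finitely generated base fields.

Section 3 turns Chevalley's semisimplicity theorem into an integral statement, uniform in $\ell$, by means of the Nullstellensatz. This controls commutators in the Galois image at every prime, without knowing its Zariski closure. Section 4 deduces Theorem B. Section 5 proves Theorem A by geometry of numbers in weights $-1$ and $-2$.

## 2. Results used

The constants in $O(1)$ and $\ll$ are effective. They depend only on $n$ in §3, on $g$ in §§2 and 4, and on $r+2g+s$ in §5. Since $\Xi\ge2$, constant factors can be absorbed in $\Xi^{O(1)}$.

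**(F) Faltings [Fa].** The Galois module $V_\ell A$ is semisimple, and $\operatorname{End}_K(A)\otimes\mathbb Z_\ell=\operatorname{End}_{\Gamma_K}(T_\ell A)$.

**(E1) Isogenies and endomorphisms [MW95, GR23].** Every abelian variety $K$-isogenous to $A$ is linked to $A$ by an isogeny of degree at most $\Xi^{O(1)}$. The discriminant of $\operatorname{End}_K(A)$ for the form $\operatorname{Tr}(xy\mid TA)$ is at most $\Xi^{O(1)}$ in absolute value. (The other usual normalisations differ from this one by bounded factors.)

Suppose $C$ is $K$-isogenous to an abelian subvariety of $A^m$, with $m=O(1)$. Then $C\times C''$ is isogenous to $A^m$ for some $C''$. The height $h_F$ is additive, is bounded below in terms of the dimension, and changes by at most $\frac12\log\deg$ under an isogeny. Hence $h_F(C)\le\Xi^{O(1)}$, and
$$|\operatorname{disc}\operatorname{End}_K(C)|\le\Xi^{O(1)}.\tag{2.1}$$

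**(E2) Small points [BoG, GR25, Do].** If $A$ is principally polarised and $x\in A(K)$ is not torsion, then $\hat h(x)\ge\Xi^{-O(1)}$. If $q\in K^\times$ is not a root of unity, its Weil height satisfies $h(q)\ge\Xi^{-O(1)}$.

**(E3) Matrix lemma [GR14].** If $A$ is principally polarised, every nonzero $z\in TA$ satisfies $\|z\|\ge\Xi^{-O(1)}$ for the norm given by the Riemann form. Since $TA$ has covolume $1$, Minkowski's second theorem then gives $2g$ independent periods of norm at most $\Xi^{O(1)}$.

**(LP) Finite linear groups [LP, Theorem 0.2].** There is a constant $c_0=c_0(n)$, made explicit in [Co], with the following property. Every subgroup $\bar G\subset\mathrm{GL}_n(\mathbb F_\ell)$ has normal subgroups $\bar G_3\subset\bar G_2\subset\bar G_1$ such that:

- $[\bar G:\bar G_1]\le c_0$;
- $\bar G_1/\bar G_2$ is a product of simple groups of Lie type in characteristic $\ell$;
- $\bar G_2/\bar G_3$ is abelian of order prime to $\ell$;
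- $\bar G_3$ is an $\ell$-group.

No simple group is of Lie type in two different characteristics $\ge5$ [Se13, §6].

**(U) Uniform groups [DDMS, Theorems 3.10, 4.5, 5.2 and §§4.3–4.5].** A closed subgroup of $1+\ell^2M_n(\mathbb Z_\ell)$ has a characteristic open uniform subgroup $S'$ of index at most $\ell^{O(1)}$. The set $\log S'$ is a $\mathbb Z_\ell$-Lie algebra, and $\exp(\ell^j\log S')$ is a subgroup of $S'$ of index at most $\ell^{jn^2}$.

## 3. Commutators in $\ell$-adic linear groups

Let $G\subset\mathrm{GL}_n(\mathbb Z_\ell)$ act semisimply on $\mathbb Q_\ell^n$, and let $R(G)\subset M_n(\mathbb Z_\ell)$ be its $\mathbb Z_\ell$-span. The semisimple algebra $R(G)\otimes\mathbb Q$ decomposes as $Z\oplus W$, where $Z$ is its centre and $W$ is spanned by the elements $xy-yx$. Let $\delta(G)$ be the power of $\ell$ that generates the discriminant of $\operatorname{tr}(xy)$ on $R(G)$.

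**Lemma 3.1.** *There are effective positive integers $c_1,\kappa_1$, depending only on $n$, with the following property. For every $\ell$ and every such $G$, there is an operator*
$$\Omega=\sum_j a_j(\operatorname{Ad}w_j-1),\qquad a_j\in\mathbb Z,\ w_j\in G,$$
*such that $\det(\Omega\mid W)$ divides $c_1\delta(G)^{\kappa_1}$ in $\mathbb Z_\ell$.*

*Proof.* Fix $m\le n^2$. Consider the affine $\mathbb Q$-variety of tuples $(x_1,\dots,x_m)\in\mathrm{GL}_n^m$ with $\Delta=\det(\operatorname{tr}x_ix_j)\ne0$. The span $\mathcal R$ of the $x_i$ has a dual basis $x_i^*$ for the trace form, and this basis depends regularly on the tuple. A matrix $y$ lies in $\mathcal R$ if and only if $y=\sum_i\operatorname{tr}(yx_i^*)x_i$. So the condition that $\mathcal R$ be a unital subalgebra defines a closed reduced subscheme $\mathcal V$.

Define $\theta:\mathcal R\to\mathcal R$ by $\theta(y)=\sum_i x_iyx_i^*$. For every formal expression $\Omega=\sum a_j(\operatorname{Ad}w_j-1)$, with $a_j\in\mathbb Z$ and $w_j$ words in the $x_i^{\pm1}$, the function
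$$F_\Omega=\det(\theta+\Omega\mid\mathcal R)$$
is regular on $\mathcal V$. We claim that the $F_\Omega$ have no common zero.

Take a geometric point of $\mathcal V$. The trace form on $\mathcal R$ is nondegenerate, so $\mathcal R=Z\oplus W$ is a product of matrix algebras $M_{p_\nu}$. Let $q_\nu\geq1$ be the multiplicity of the $\nu$-th simple module in the standard representation.

The operator $\theta$ does not depend on the basis of $\mathcal R$. Computing with matrix units shows that it vanishes on $W$ and is multiplication by $p_\nu/q_\nu$ on the centre of the $\nu$-th factor. Since $\Omega$ kills $Z$ and preserves $W$,
$$F_\Omega=\det(\Omega\mid W)\prod_\nu p_\nu/q_\nu.\tag{3.1}$$

The group generated by the $x_i$ acts semisimply in the standard representation. By Chevalley's theorem on tensor products in characteristic zero, it acts semisimply on $M_n$, hence on $W$. It has no nonzero invariants in $W$, because invariants in $\mathcal R$ are central.

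Thus the image of the group algebra in $\operatorname{End}(W)$ is semisimple, and none of its simple modules is the trivial representation. The augmentation ideal therefore maps onto this image. So some linear combination of operators $\operatorname{Ad}w_j-1$ is the identity of $W$. The determinant is a polynomial in the coefficients, so some combination with integer coefficients is invertible on $W$. This proves the claim.

By the Nullstellensatz there is an identity $1=\sum_\mu P_\mu F_{\Omega_\mu}$ on $\mathcal V$. It can be found effectively by enumeration, since such identities are decidable. Choose $c$ and $\kappa_1$ such that each $c\Delta^{\kappa_1}P_\mu$ is a polynomial over $\mathbb Z$ in the matrix entries and the $\det(x_i)^{-1}$. We can use the same $c,\kappa_1$ for all $m\le n^2$.

By Nakayama's lemma, $R(G)$ has a basis $x_1,\dots,x_m$ consisting of elements of $G$. Evaluating the identity there shows that some $F_{\Omega_\mu}$ has valuation at most that of $c\,\delta(G)^{\kappa_1}$. By (3.1), we may take $c_1=c\,(n!)^n$. ∎

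We write $[x,y]=xyx^{-1}y^{-1}$ for group commutators.

**Lemma 3.2.** *Suppose $G$ is closed. Let $S$ be a closed normal subgroup, put $S^{(1)}=S\cap(1+\ell M_n(\mathbb Z_\ell))$, and assume $\log S^{(1)}\subset W$. Let $\nu\ge1$ be an integer with $\ell$-part $\nu_\ell$. If a subgroup $Q\subset G$ contains $[x,y^\nu]$ for all $x\in G$ and $y\in S^{(1)}$, then*
$$[S:S\cap Q]\le(\ell\,\nu_\ell\,\delta(G))^{O(1)}.$$

*Proof.* Apply (U) to $S\cap(1+\ell^2M_n(\mathbb Z_\ell))$ to obtain $S'$. It is normal in $G$ and has index at most $\ell^{O(1)}$ in $S$. Put $\Lambda=\ell^2\nu_\ell\log S'\subset W$. This lattice is $G$-stable, and every element of $\exp\Lambda$ is a $\nu$-th power in $S'$.

Lie brackets of elements of $\Lambda$ lie in $\ell^2\Lambda$. The coefficients of the degree-$j$ term of the Campbell–Hausdorff series have valuation at least $-(j-1)/(\ell-1)$. So, in a basis of $\Lambda$, the group law of $\exp\Lambda$ is given by power series over $\mathbb Z_\ell$.

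Take $\Omega$ from Lemma 3.1, and define $\Phi:\Lambda\to\Lambda$ by
$$\Phi(y)=\log\prod_j[w_j,\exp y]^{a_j}.$$
Then $\exp\Phi(y)\in Q$. Also $\Phi(y)=\Omega y+\Psi(y)$, where $\Psi$ is a power series over $\mathbb Z_\ell$ of order at least $2$.

The element $\varepsilon=\det(\Omega\mid\Lambda)$ divides $\det(\Omega\mid W)$, because $\Omega$ preserves a lattice in $W/\mathbb Q\Lambda$. We have $\Omega^{-1}\Lambda\subset\varepsilon^{-1}\Lambda$. For $z\in\ell\varepsilon^2\Lambda$, the map $y\mapsto\Omega^{-1}(z-\Psi(y))$ is therefore a contraction of $\ell\varepsilon\Lambda$. Its fixed point solves $\Phi(y)=z$.

Hence $Q\supset\exp(\ell\varepsilon^2\Lambda)$. This subgroup has the required index in $S$ by (U). ∎

## 4. Proof of Theorem B

Put $n=2g$. We may replace $K$ by an extension of degree $O(1)$. Adjoining $A[3]$, we may assume that all endomorphisms of $A$ are defined over $K$ [Si].

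Let $E=\prod E_i$ be the centre of $\operatorname{End}(A)\otimes\mathbb Q$, written as a product of fields. Let $F$ be the compositum of $\mathbb Q(\sqrt{-1})$ and the normal closures of the $E_i$. Its degree is $O(1)$, so we may assume $F\subset K$.

Put $G=\rho_A(\Gamma_K)$ and $\tilde G=\hat{\mathbb Z}^\times G$, with $\ell$-adic projections $G_\ell$ and $\tilde G_\ell$. The quotient $\tilde G/G$ is abelian. Define
$$Q_\ell=\{x\in G:\ x_{\ell'}=1\text{ for all }\ell'\ne\ell\},\qquad S_\ell=\ker\bigl(\det\nolimits_E:\tilde G_\ell\to(E\otimes\mathbb Q_\ell)^\times\bigr).$$
We regard both as closed normal subgroups of $\tilde G_\ell$. Since $G$ is closed, $\prod_\ell Q_\ell\subset G$.

By (F), every open subgroup of $\tilde G_\ell$ spans the commutant of $\operatorname{End}(A)$ in $\operatorname{End}(V_\ell A)$. In the notation of §3, $Z=E\otimes\mathbb Q_\ell$ and $W$ is the kernel of the $E$-linear trace on this commutant. In particular $\log S_\ell^{(1)}\subset W$.

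We first show that $Q_\ell$ contains most of $S_\ell$. We then treat $\det_E$ by class field theory.

### 4.1. Discriminants and bad primes

The next lemma is a form of the quantitative Tate conjecture. Its proof follows the construction of Gaudron–Rémond [GR23]; see also [X, Lemma 4.10].

**Lemma 4.1.** *For every finite extension $K'/K$ and every finite set $\Sigma$ of primes,*
$$\prod_{\ell\in\Sigma}\delta(\rho_{A,\ell}(\Gamma_{K'}))\le([K':K]\,\Xi)^{O(1)}.$$

*Proof.* A basis of $TA$ identifies $\operatorname{End}(TA)$ with $T(A^n)$. The complex structure and the Galois group then act by left multiplication. The commutant of $\operatorname{End}(A)$ is a Hodge substructure, so it is the homology of an abelian subvariety $C\subset A^n$. This subvariety is defined over $K$, being the image of an endomorphism.

The ring $R_\ell=R(\rho_{A,\ell}(\Gamma_{K'}))$ is a $\Gamma_{K'}$-stable lattice in $V_\ell C$. Choose $C'$ isogenous to $C$ over $K'$ with $T_\ell C'=R_\ell$ for all $\ell\in\Sigma$. By (F), $\operatorname{End}_{K'}(C')\otimes\mathbb Z_\ell=R_\ell^{\rm op}$, acting by right multiplication.

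On a geometric factor $M_p$ of multiplicity $q$ in $V_\ell A$, the trace on $V_\ell A$ is $q/p$ times the regular trace. Hence the product in the lemma divides $(n!)^{n^2}\operatorname{disc}\operatorname{End}_{K'}(C')$. Now apply (2.1) over $K'$. ∎

Put $c_2=\max(c_0,n!)$ and $\ell_0=\max(c_0,c_1,3^{n^2})$. Call $\ell$ *good* if $\ell>\ell_0$ and $\delta(G')=1$ for every open subgroup $G'\subset\tilde G_\ell$ of index at most $c_2$. Let $\Sigma$ be the set of the remaining primes, which we call *bad*.

**Lemma 4.2.** *The set $\Sigma$ is finite, and $\prod_{\ell\in\Sigma}\ell\le\Xi^{O(1)}$.*

*Proof.* We adapt a device of Masser and Wüstholz [MW93]. Take $j$ bad primes greater than $\ell_0$, with product $\Pi$. For each of them choose a subgroup $G'$ of index at most $c_2$ with $\ell\mid\delta(G')$. The same divisibility holds for every open subgroup of $G'$.

There is an extension $K'/K$ of degree at most $c_2^{\,j}$ whose Galois images lie in these subgroups. Lemma 4.1 gives $\Pi\le(c_2^{\,j}\Xi)^{\kappa'}$ with $\kappa'=O(1)$. Since $\Pi\ge j!$, we have $c_2^{\,j\kappa'}\ll\Pi^{1/2}$. Hence $\Pi\le\Xi^{O(1)}$. ∎

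### 4.2. Good primes

**Lemma 4.3.** *If $\ell$ is good, then $[S_\ell:S_\ell\cap Q_\ell]\le c_3:=c_0(n!)^n$.*

*Proof.* The trace form on $R=R(\tilde G_\ell)$ is unimodular. So $R$ is a direct summand of $M_n(\mathbb Z_\ell)$, and $\bar R=R/\ell R$ is a semisimple subalgebra of $M_n(\mathbb F_\ell)$. For the same reason, $R(G')=R$ for every open $G'$ of index at most $c_2$.

Apply (LP) to the reduction $\bar G$ of $\tilde G_\ell$. Since $\bar G$ acts semisimply, $\bar G_3=1$. Let $G_1\subset\tilde G_\ell$ be the preimage of $\bar G_1$, and put $L=\bar G_1/\bar G_2$.

Lemma 3.1, applied to $G_1$, gives an operator $\Omega=\sum a_j(\operatorname{Ad}w_j-1)$ with $w_j\in G_1$ that is bijective on $W_0=R\cap W$. It maps $R$ into $W_0$ and kills $Z$, so $R=(R\cap Z)\oplus W_0$. Every central element of $\bar R$ is killed by $\Omega$, and therefore lifts to $R\cap Z$.

*Step 1: $\bar G_2$ is central in $\bar R$, and it meets the reduction of $S_\ell$ in at most $(n!)^n$ elements.*

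The group $\bar G_2$ is diagonalisable over $\bar{\mathbb F}_\ell$, and $\bar G$ permutes its at most $n$ eigencharacters. Its centraliser in $\bar G$ thus has index at most $n!$, and so spans $\bar R$. This proves centrality.

If $y\in S_\ell$ reduces into $\bar G_2$, then $y\equiv z\pmod\ell$ for some $z\in R\cap Z$. On each eigenspace of $E$ in $V_\ell A\otimes\bar{\mathbb Q}_\ell$, the element $z$ is a scalar and $y$ has determinant $1$. So the eigenvalues of $y$ modulo $\ell$ are $n!$-th roots of unity. The count follows.

*Step 2: $Q'=Q_\ell\cap G_1$ surjects onto $L$.*

This is Serre's argument from [Se13]. The image of $Q'$ is normal in $L$. If it is proper, some simple group $L_0$ of Lie type in characteristic $\ell$ is a composition factor of $\tilde G_\ell/Q_\ell$. It is then a composition factor of $G_\ell/Q_\ell$, and hence of $G/Q_\ell$.

The last group is a subdirect product of the $G_{\ell'}$ with $\ell'\ne\ell$. So $L_0$ is a composition factor of a subgroup of $\mathrm{GL}_n(\mathbb F_{\ell'})$ for some $\ell'\neq\ell$. Since $|L_0|\ge\ell>\max(c_0,3^{n^2})$, we have $\ell'\ge5$, and $L_0$ is of Lie type in characteristic $\ell'$ by (LP). This is impossible.

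*Step 3: $S_\ell^{(1)}\subset Q_\ell$.*

Let $S^{(i)}$ consist of the elements of $S_\ell$ congruent to $1$ modulo $\ell^i$. The map $y\mapsto\ell^{-i}\log y$ embeds $S^{(i)}/S^{(i+1)}$ equivariantly in $W_0/\ell W_0$. Hence $\Omega$ is bijective on this quotient.

By Steps 1 and 2, each $w_j$ acts on $\bar R$ in the same way as some $w_j'\in Q'$. So every class in $S^{(i)}/S^{(i+1)}$ contains an element $\prod_j[w_j',y]^{a_j}$ with $y\in S^{(i)}$, and this element lies in $Q_\ell$. Since $Q_\ell$ is closed, the claim follows.

Finally, $L$ is perfect, so the commutator subgroup of $Q'$ surjects onto $L$. This commutator subgroup lies in $S_\ell\cap Q'$. Steps 1 and 3 now give $[S_\ell\cap G_1:S_\ell\cap Q']\le(n!)^n$. Since $[S_\ell:S_\ell\cap G_1]\le c_0$, the lemma follows. ∎

Put $e_1=c_3!$. For good $\ell$, the commutator subgroup of $\tilde G_\ell/Q_\ell$ lies in the image of $S_\ell$, so it has order at most $c_3$. Each conjugacy class then has at most $c_3$ elements, and $e_1$-th powers act trivially on it. Hence, for good $\ell$,
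$$y^{e_1}\in Q_\ell\quad(y\in S_\ell),\qquad [x,y^{e_1}]\in Q_\ell\quad(x,y\in\tilde G_\ell).\tag{4.1}$$

### 4.3. Bad primes

**Lemma 4.4.** *We have $\prod_{\ell\in\Sigma}[S_\ell:S_\ell\cap Q_\ell]\le\Xi^{O(1)}$.*

*Proof.* Put $\nu=e_1\prod_{\ell\in\Sigma}|\mathrm{GL}_n(\mathbb F_\ell)|$. By Lemma 4.2, $\nu\le\Xi^{O(1)}$.

Fix $\ell\in\Sigma$, $x\in\tilde G_\ell$ and $y\in S_\ell^{(1)}$. Lift $x,y$ to $\tilde x,\tilde y\in\tilde G$. Replacing $\tilde y$ by its $\ell$-primary part, we may assume that it topologically generates a pro-$\ell$ group. The element $[\tilde x,\tilde y^\nu]$ lies in $G$, since $\tilde G/G$ is abelian.

At a bad prime $\ell'\ne\ell$, the order of $\tilde y_{\ell'}$ divides $|\mathrm{GL}_n(\mathbb F_{\ell'})|$, so this element has trivial component. At a good prime $\ell'$, its component lies in $Q_{\ell'}$ by (4.1). Dividing by an element of $\prod_{\ell'\neq\ell} Q_{\ell'}\subset G$, we obtain $[x,y^\nu]\in Q_\ell$.

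Lemma 3.2 gives $[S_\ell:S_\ell\cap Q_\ell]\le(\ell\,\nu_\ell\,\delta(G_\ell))^{O(1)}$. Multiply over $\ell\in\Sigma$ and use Lemmas 4.1 and 4.2. ∎

### 4.4. The determinant

The following is a quantitative form of the standard class field theory argument for the centre; compare [Se86, Lo17].

**Lemma 4.5.** *There are a subgroup $\mathcal A\subset\hat{\mathbb Z}^\times$ of index at most $d$ and an integer $e_0=e_0(g)$ with the following property. For each $a\in\mathcal A$, some $x\in G$ satisfies $\det_Ex=\det_E(a^{e_0})$.*

*Proof.* Let $\chi$ be the cyclotomic character. Normalise the Artin map so that $\chi(\operatorname{art}y)\in\mathbb Q_{>0}\,N_{K/\mathbb Q}(y)$ for every finite idele $y$ of $K$.

The characters $\det_{E_i}\rho_{A,\ell}$ form a strictly compatible $E_i$-rational system [Ri76, Ch. II]. They therefore come from an algebraic Hecke character [Sch, Ch. 1, Proposition 1.4]. Thus there is a morphism of $\mathbb Q$-tori $\Psi_i:\operatorname{Res}_{K/\mathbb Q}\mathbb G_m\to\operatorname{Res}_{E_i/\mathbb Q}\mathbb G_m$ such that
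$$\det\nolimits_{E_i}\rho_A(\operatorname{art}y)\in E_i^\times\,\Psi_i(y)$$
for every finite idele $y$.

For an embedding $\tau$ of $E_i$, write $\tau\circ\Psi_i=\prod_\sigma\sigma^{n(\sigma,\tau)}$, where $\sigma$ runs over the embeddings of $K$. The integers $n(\sigma,\tau)$ are invariant under simultaneous Galois conjugation. Since $F$ is normal and contains every $\tau(E_i)$, they depend on $\sigma$ only through $\sigma|_F$. So $\Psi_i=\Psi_i'\circ N_{K/F}$. On the split torus $\mathbb G_m$, the morphism $\Psi_i'$ is $a\mapsto a^{k_i}$ for some integer $k_i$.

Put $f=[F:\mathbb Q]$ and $\mathcal A=\hat{\mathbb Z}^\times\cap F^\times N_{K/F}(\mathbb A_{K,\mathrm{fin}}^\times)$. By class field theory, $\mathcal A$ has index at most $[K:F]$. For $a\in\mathcal A$, choose $y$ with $N_{K/F}(y)\in F^\times a$, and put $\gamma=\operatorname{art}y$. Norms from the totally imaginary field $F$ are positive, so $\chi(\gamma)=a^f$. Also
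$$\det\nolimits_{E_i}\rho_A(\gamma)=\epsilon_i a^{k_i}$$
for some $\epsilon_i\in E_i^\times$, which is necessarily a unit.

Let $m_i$ be the $E_i$-dimension of the $E_i$-part of $TA\otimes\mathbb Q$. The Weil pairing gives $\det_{E_i}\cdot\overline{\det_{E_i}}=\chi^{m_i}$. Hence $\epsilon_i\bar\epsilon_i=a^{fm_i-2k_i}$.

This holds for all $a\in\mathcal A$, and $E_i$ is countable. So $2k_i=fm_i$ and $\epsilon_i\bar\epsilon_i=1$. The field $E_i$ is totally real or CM, so $\epsilon_i$ is a root of unity by Kronecker's theorem.

Let $w$ be the number of roots of unity in $F$. Then $\det_E\rho_A(\gamma^w)=\det_E(a^{wf/2})$. Take for $e_0$ a common multiple of the finitely many possible values of $wf/2$. ∎

*Proof of Theorem B.* Let $\pi:\tilde G\to\tilde G/G$ be the projection. Put
$$S=\tilde G\cap\prod_\ell S_\ell,\qquad S^*=\{y\in S:\ y_\ell\in Q_\ell\text{ for all }\ell\in\Sigma\}.$$
By Lemma 4.4, $[S:S^*]\le\Xi^{O(1)}$. By (4.1), the $e_1$-th power of any element of $S^*$ lies in $\prod Q_\ell\subset G$. So $e_1$ kills $\pi(S^*)$.

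By Lemma 4.5, $a\mapsto\pi(a^{e_0})$ maps $\mathcal A$ into $\pi(S)$. The preimage of $\pi(S^*)$ has index at most $d\,[S:S^*]\le\Xi^{O(1)}$ in $\hat{\mathbb Z}^\times$. Its elements satisfy $a^{e_0e_1}\in G$. ∎

**Corollary 4.6.** *Let $A\ne0$ be an abelian variety over any number field $K$, and put $G=\rho_A(\Gamma_K)$. The closed ideal of $\hat{\mathbb Z}$ generated by the $z^2-1$, for $z\in G\cap\hat{\mathbb Z}^\times$, is $D\hat{\mathbb Z}$ for a positive integer $D\le\Xi^{O(1)}$.*

*Let $\mathcal F$ be a finite $G$-module on which all these $z$ act as $z$, or all act as $z^2$. Then $D$ kills $H^i(G,\mathcal F)$ for every $i\ge0$.*

*Proof.* Suppose a positive integer $m$ divides every $z^2-1$. By Theorem B, a subgroup of $(\mathbb Z/m)^\times$ of index at most $\Xi^\kappa$ is killed by $2e$. So $\varphi(m)\le2(2e)^{\omega(m)}\Xi^\kappa$, where $\omega(m)$ is the number of prime divisors of $m$. Since $\varphi(m)(2e)^{-\omega(m)}\gg m^{1/2}$, we get $m\le\Xi^{O(1)}$. This proves the first assertion.

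The second is Sah's lemma: central elements of $G$ act trivially on its cohomology. ∎

## 5. Proof of the bound in Theorem A

### 5.1. The 1-motive as a point of a torsor

Assume that the framing is defined over $K$. Put $J=A^{r+s}$ and $b=(b_i)\in J(K)$. Let $L_{ij}$ be the pullback of $\mathcal P$ to $J$ by the coordinates $i$ and $r+j$. It is a symmetric rigidified line bundle.

Let $\mathcal X\to J$ be the fibre product of the $\mathbb G_m$-torsors attached to the $L_{ij}$. It carries a universal 1-motive [De, §10.2; Jo, §1]. The motive $M$ is the fibre at $m=(b,\psi_{ij})$. The split motive $\operatorname{gr}M$ is the fibre at the point $o$ above $0$ given by the rigidifications.

There is a central extension
$$0\to\mathbb Z^{rs}\to\pi_1(\mathcal X(\mathbb C),o)\to TJ\to0.\tag{5.1}$$
Write $\{z,z'\}\in\mathbb Z^{rs}$ for the commutator of lifts of $z,z'\in TJ$. Up to sign, its components are the alternating forms $c_1(L_{ij})$. Each of these is a difference of two values of the Riemann form of $A$ on coordinates of $z$ and $z'$. So, for the Euclidean norm on $\mathbb R^{rs}$,
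$$|\{z,z'\}|\ll\|z\|\,\|z'\|.\tag{5.2}$$

Monodromy identifies $\pi_1(\mathcal X(\mathbb C),o)$ with $\mathcal W(\mathbb Z)$, and identifies $\mathbb Z^{rs}$ with its weight $-2$ subgroup. To see this, it suffices to check the two ends of (5.1). Moving $b_i$ along a loop, for $i\le r$, adds that loop to its logarithm. The same holds for $b_{r+j}$ in the Cartier dual. Moving $\psi_{ij}$ once around zero adds, up to sign, the $j$-th period of the torus to the logarithm of the image of the $i$-th lattice generator. So the map is bijective at both ends.

Consequently $\pi_1^{\text{ét}}(\mathcal X_{\bar K},o)=\mathcal W(\hat{\mathbb Z})$. Choose a path from $o$ to $m$. The two rational points give sections $o_*$ and $m_*$ of $\pi_1^{\text{ét}}(\mathcal X,o)\to\Gamma_K$. Put $\xi_m(\gamma)=m_*(\gamma)o_*(\gamma)^{-1}$. The Tate module of the universal 1-motive is a lisse sheaf, so
$$\rho_M(\gamma)=\xi_m(\gamma)\,\rho_{\operatorname{gr}M}(\gamma).\tag{5.3}$$
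Changing the path conjugates $\rho_M$ by an element of $\mathcal W(\mathbb Z)$.

The construction of $\xi$ is functorial for pointed $K$-varieties. For a point of an abelian variety or of $\mathbb G_m$, it gives the usual Kummer cocycle, up to a sign convention that plays no role. In particular $\xi_m$ projects to the Kummer cocycle $\xi_b$, with values in $\hat TJ$.

Canonical metrics are compatible with tensor products, with pullback by homomorphisms, and with rigidified isomorphisms [BG, §9.5]. Using $L_{ij}^{\otimes k^2}\cong[k]^*L_{ij}$, define
$$[k]:\mathcal X\to\mathcal X,\qquad(b,\psi_{ij})\mapsto(kb,\psi_{ij}^{\otimes k^2}).$$
This map fixes $o$. It induces multiplication by $k$ on $TJ$ and by $k^2$ on $\mathbb Z^{rs}$. Let $M_k$ be the fibre at $[k]m$. Then $\hat h(M_k)=k^2\hat h(M)$.

Let $B\subset J$ be the identity component of the Zariski closure of $\mathbb Zb$. The next lemma describes the part of weight $-2$ that commutators do not detect, which is where the deficient points of Jacquinot–Ribet [JR] occur. The use of the Poincaré torsor for such points is in the spirit of [BE].

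**Lemma 5.1.** *Let $t\in\mathbb Q^{rs}$ be orthogonal to $\{TB,TB\}$. There are an integer $k\ge1$ and an element $q\in K^\times$ such that $h(q)\le k\,|t|\,\hat h(M)$ and*
$$\xi_q(\gamma)_\ell=k\,t\cdot\rho_{M,\ell}(\gamma)$$
*for every prime $\ell$ and every $\gamma\in\Gamma_K$ with $\rho_{M,\ell}(\gamma)\in\mathbb Z_\ell^{rs}$.*

*Proof.* Choose $k_0\geq1$ such that $k_0b\in B$ and $t'=k_0t$ is integral. The bundle $L=\bigotimes L_{ij}^{t'_{ij}}|_B$ has zero Chern class, so it is antisymmetric. It is also symmetric, so $L^{\otimes2}$ is trivial.

Let $\mathcal X_B$ be the restriction of $\mathcal X$ to $B$. The rigidified trivialisation of $L^{\otimes 2}$ gives a $K$-morphism $f:\mathcal X_B\to\mathbb G_m$ with $f(o)=1$. On the fibre over $0$ it is the character $2t'$. The trivialisation is an isometry at every place.

Put $q=f([k_0]m)$ and $k=2k_0^3$. Then
$$\log|q|_w=k\sum_{i,j} t_{ij}\log\|\psi_{ij}\|_w$$
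for every place $w$. This gives the height bound.

Suppose $\rho_{M,\ell}(\gamma)=y\in\mathbb Z_\ell^{rs}$. By (5.3) and functoriality,
$$\rho_{M_{k_0},\ell}(\gamma)=\xi_{[k_0]m}(\gamma)_\ell=k_0^2y.$$
This element is central, so it does not depend on the path from $o$ to $[k_0]m$. Take the path inside $\mathcal X_B(\mathbb C)$. The geometric fundamental group of $\mathcal X_B$ is the preimage of $\hat TB$ in $\mathcal W(\hat{\mathbb Z})$. Applying $f_*$ gives $\xi_q(\gamma)_\ell=2t'\cdot k_0^2y=k\,t\cdot y$. ∎

### 5.2. Reductions

Extending $K$, or adding a fixed elliptic curve over $\mathbb Q$ to $M$, leaves $U_M(\hat{\mathbb Z})$ and $\hat h(M)$ unchanged and can only shrink $N_M$. Any framing is defined over an extension of degree $O(1)$, by Minkowski's bound for finite subgroups of $\mathrm{GL}(\mathbb Z)$ and by [Si]. So we may assume that the framing is defined over $K$ and that $g\ge1$.

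Let $G$ and $D$ be as in Corollary 4.6, and put $\Gamma_\infty=\ker\rho_A$. By the Weil pairing, $\Gamma_\infty$ fixes all roots of unity, and a homothety $z\in G$ acts on them as $z^2$. Thus $N_M=\xi_m(\Gamma_\infty)$. Put
$$N_1=\xi_b(\Gamma_\infty)\subset\hat TJ,\qquad N_2=N_M\cap\hat{\mathbb Z}^{rs}.$$
Then $N_M$ is an extension of $N_1$ by $N_2$.

The image of $b$ in $J/B$ is a rational torsion point. Corollary 4.6 with $i=0$ gives $Db\in B(K)$. Since $TB$ is saturated in $TJ$, it follows that $N_1\subset\hat TB$. The same argument at a single prime, together with (J), shows that $U_M$ projects into $TB\otimes\mathbb Q$.

### 5.3. Weight $-1$

The geometry of numbers used here is inspired by Masser [Ma].

**Proposition 5.2.** *The group $N_1\cap TB$ contains $2\dim B$ independent vectors of norm at most $\Xi^{O(1)}\hat h(M)^{1/2}$. Moreover*
$$[\hat TB:N_1]\le\Xi^{O(1)}\hat h(M)^{\dim B}.$$

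*Proof.* We may assume $B\ne0$. It suffices to prove both statements for $N'=N_1+j\hat TB$, uniformly in $j\ge1$. Indeed, $N_1$ is the intersection of these groups, so a uniform bound on their indices forces $N_1$ to equal one of them.

*Dividing the point.* The lattice $N'$ is Galois stable. So there is a $K$-isogeny $\phi:B'\to B$ with $\phi(\hat TB')=N'$ and $\ker\phi\cong\hat TB/N'$.

The class of $Db$ in $H^1(K,\ker\phi)$ vanishes on $\Gamma_\infty$, so it comes from $H^1(G,\ker\phi)$. By Corollary 4.6 it is killed by $D$. Therefore
$$D^2b=\phi(b')\quad\text{for some }b'\in B'(K).$$
Every nonzero multiple of $b'$ generates a Zariski dense subgroup of $B'$.

*Two dual lattices.* Put $\mathcal H=\operatorname{Hom}_K(B',A)$ and $\mathcal H'=\operatorname{Hom}_K(A,B')$. The quadratic form $f\mapsto\hat h(f(b'))$ makes $\mathcal H$ a Euclidean lattice. By (E2), its nonzero vectors have length at least $\Xi^{-O(1)}$.

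Pair $\mathcal H$ with $\mathcal H'$ by $\operatorname{Tr}(ff'\mid TA)$. The trace form on $\operatorname{End}_K(A\times B')$ is the orthogonal sum of its restrictions to $\operatorname{End}_KA$, to $\operatorname{End}_KB'$, and to $\mathcal H\oplus\mathcal H'$. So the pairing is nondegenerate, and the square of its determinant $\Delta$ divides $\operatorname{disc}\operatorname{End}_K(A\times B')$. By (2.1), $|\Delta|\le\Xi^{O(1)}$.

The lattice $\mathcal H'$ contains $\Delta$ times the dual lattice of $\mathcal H$. By Mahler's transference theorem, $\mathcal H'\otimes\mathbb Q$ is spanned by elements $f'\in\mathcal H'$ such that
$$|\operatorname{Tr}(ff')|\le\Xi^{O(1)}\,\hat h(f(b'))^{1/2}\quad\text{for all }f\in\mathcal H.\tag{5.4}$$

*Short periods.* For $\alpha\in\operatorname{End}_K A$, put $|\alpha|^2=\operatorname{Tr}(\alpha^\dagger\alpha)$, where $\dagger$ is the Rosati involution. The endomorphism $\alpha^\dagger$ is adjoint to $\alpha$ both for the Riemann form and for the Néron–Tate pairing. The eigenvalues of $\alpha^\dagger\alpha$ lie in $[0,|\alpha|^2]$. So $\alpha$ and $\alpha^\dagger$ have operator norm at most $|\alpha|$ for both norms.

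Let $\phi_i:B'\to A$ be the coordinates of $\phi$. For $f'$ as in (5.4), put $\alpha=\phi_if'$ and take $f=\alpha^\dagger\phi_i$. This gives
$$|\alpha|^2\le\Xi^{O(1)}\,\hat h(\alpha^\dagger D^2b_i)^{1/2}\le\Xi^{O(1)}\,|\alpha|\,\hat h(M)^{1/2}.$$
Hence $|\phi_if'|\le\Xi^{O(1)}\hat h(M)^{1/2}$ for every $i$.

The images of these $f'$ generate $B'$, because $B'$ is a quotient of a power of $A$. Apply the maps $\phi f'$ to the short periods of (E3). The resulting vectors lie in $\phi(TB')=N'\cap TB$, span $TB\otimes\mathbb Q$, and have the required length.

By (E3) and Minkowski's theorem, $TB$ has covolume at least $\Xi^{-O(1)}$. Hadamard's inequality now gives the index bound. ∎

### 5.4. Weight $-2$

Put $\mathfrak s=\operatorname{Lie}U_M\cap\mathbb Q^{rs}$ and $\Lambda=\mathfrak s\cap\mathbb Z^{rs}$. Then $N_2\subset\hat\Lambda=\Lambda\otimes\hat{\mathbb Z}$. By Proposition 5.2, $U_M$ projects onto $TB\otimes\mathbb Q$. Hence (J) gives
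$$\dim P(M)=\dim B+\dim\mathfrak s.\tag{5.5}$$

**Proposition 5.3.** *We have $[\hat\Lambda:N_2]\le\Xi^{O(1)}\hat h(M)^{\dim\mathfrak s}$.*

*Proof.* We may assume $\mathfrak s\neq0$. As before, it suffices to bound the index of $\Lambda'=\Lambda\cap(N_2+j\hat\Lambda)$ in $\Lambda$, uniformly in $j$. We claim that every nonzero vector $t\in\mathfrak s$ of the lattice dual to $\Lambda'$ satisfies
$$|t|\,\hat h(M)\ge\Xi^{-O(1)}.\tag{5.6}$$

Granting this, Minkowski's theorem applied to the dual lattice bounds the covolume of $\Lambda'$ by $\Xi^{O(1)}\hat h(M)^{\dim\mathfrak s}$. The covolume of $\Lambda\subset\mathbb Z^{rs}$ is at least $1$, so the proposition follows. It remains to prove (5.6).

*Case 1: $t$ is not orthogonal to $\{TB,TB\}$.* Then $t\cdot\{z,z'\}\ne0$ for two of the short vectors $z,z'$ of Proposition 5.2. They lift to $N_M$, and the commutator of the lifts is $\{z,z'\}$. So $\{z,z'\}\in N_2\cap\mathbb Z^{rs}\subset\Lambda'$. By (5.2),
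$$1\le|t\cdot\{z,z'\}|\le\Xi^{O(1)}\,|t|\,\hat h(M).$$

*Case 2: $t$ is orthogonal to $\{TB,TB\}$.* Take $k$ and $q$ from Lemma 5.1. By (J), $\rho_{M,\ell}(\Gamma_K)$ contains an open subgroup of $\mathfrak s\otimes\mathbb Q_\ell$, and $t$ does not vanish on it. So the $\ell$-adic Kummer character of $q$ is nonzero over $K(\mu_{\ell^\infty})$. Hence $q$ is not a root of unity.

Let $c$ be the class of $q$ in $H^1(K,\mu_k)=K^\times/K^{\times k}$. Its restriction to $\Gamma_\infty$ is an equivariant homomorphism to $\mu_k$. Since $t\cdot N_2\subset\hat{\mathbb Z}$, Lemma 5.1 shows that this homomorphism vanishes on the kernel of $\xi_b|_{\Gamma_\infty}$. It therefore factors through a $G$-homomorphism $N_1\to\mu_k$.

A homothety $z\in G$ acts as $z$ on the source and as $z^2$ on the target. So this homomorphism is killed by every $z-1$, hence by $D$. Thus $Dc$ comes from $H^1(G,\mu_k)$, and $D^2c=0$ by Corollary 4.6.

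Write $q^{D^2}=q_1^k$ with $q_1\in K^\times$. Then $q_1$ is not a root of unity, and (E2) gives
$$\Xi^{-O(1)}\le h(q_1)=D^2h(q)/k\le D^2\,|t|\,\hat h(M).$$
This proves (5.6). ∎

The group $U_M(\hat{\mathbb Z})$ meets $\hat{\mathbb Z}^{rs}$ in $\hat\Lambda$, and it projects onto a subgroup $U_1$ of $\hat TB$. By Propositions 5.2 and 5.3 and by (5.5),
$$[U_M(\hat{\mathbb Z}):N_M]=[U_1:N_1]\,[\hat\Lambda:N_2]\le[\hat TB:N_1]\,[\hat\Lambda:N_2]\le\Xi^{O(1)}\hat h(M)^{\dim P(M)}.\tag{5.7}$$
This is the bound in Theorem A.

## 6. Optimality and consequences

*Proof of the optimality statement in Theorem A.* We use the motives $M_k$ of §5.1 over the given field $K$. By (5.3), $N_{M_k}=[k]_*N_M$.

The map $[k]_*$ extends to an automorphism of $\mathcal W_{\mathbb Q}$. By the bound just proved, $N_M$ and $N_{M_k}$ are open in $U_M(\hat{\mathbb Z})$ and $U_{M_k}(\hat{\mathbb Z})$. Hence $U_{M_k}=[k]_*U_M$. Passing from $M$ to $M_k$ thus preserves $B$ and $\Lambda$, and replaces the graded pieces $N_1,N_2$ of $N_M$ by $kN_1,k^2N_2$.

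The maps $[k]_*$ commute with each other. Split $\operatorname{Lie}\mathcal W_{\mathbb Q}=(TJ\otimes\mathbb Q)\oplus\mathbb Q^{rs}$ into the eigenspaces of $[2]_*$. Then $[k]_*$ acts as $(k,k^2)$.

Choose a linear section $z\mapsto(z,\sigma z)$ of $\operatorname{Lie}U_M\to TB\otimes\mathbb Q$. Then $(z,k\sigma z)\in\operatorname{Lie}U_{M_k}$, and
$$\exp(z,k\sigma z)=\exp(z,0)\exp(0,\sigma z)^k.$$
There is an integer $c\ge1$, independent of $k$, such that both factors are integral for all $z\in c\,TB$. So the projection of $U_{M_k}(\hat{\mathbb Z})$ contains $c\,\hat TB$. The equality in (5.7) now gives
$$[U_{M_k}(\hat{\mathbb Z}):N_{M_k}]\ge c^{-2\dim B}\,k^{2\dim B+2\dim\mathfrak s}=c^{-2\dim B}\,k^{2\dim P(M)}.\qquad∎$$

**Corollary 6.1.** *Let $I(M)=\Xi^\kappa\hat h(M)^{\dim P(M)}$ be the right side of (5.7).*

1. *For every prime $\ell>I(M)$, the group $\rho_M(\Gamma_K)$ contains the factor $U_M(\mathbb Z_\ell)$.*
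2. *For every $j\ge1$,*
$$[K(M[j]):K((\operatorname{gr}M)[j])]\ge j^{\dim U_M}/I(M).$$
3. *Let $\mathcal M$ be a 1-motive over a smooth integral $\mathbb Q$-variety whose function field is embedded in $\mathbb C$, and let $M$ be its generic fibre. There are closed points $x$ with $\dim U_{\mathcal M_x}=\dim U_M$. For each of them, $[U_M(\hat{\mathbb Z}):N_M]\le I(\mathcal M_x)$.*

*Proof.* (1) The index of $N_M\cap U_M(\mathbb Z_\ell)$ in $U_M(\mathbb Z_\ell)$ is a power of $\ell$, and it is at most $I(M)$.

(2) The degree is at least the order of $N_M$ modulo $j$. This order is at least the product of the orders of $N_1$ and $N_2$ modulo $j$. Since $TB$ and $\Lambda$ are saturated, that product is at least $j^{\dim U_M}/([\hat TB:N_1][\hat\Lambda:N_2])$. Now use (5.7).

(3) Specialisation embeds the Galois image at $x$ in the generic Galois image, compatibly with weights. So $N_{\mathcal M_x}\subset N_M$, and (J) gives $U_{\mathcal M_x}\subset U_M$ over every $\mathbb Q_\ell$. If the dimensions agree, these groups coincide, and the bound follows from Theorem A.

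Serre's $\ell$-adic form of Hilbert irreducibility [Se89, §10.6] provides points $x$ with the same $\ell$-adic image as the generic point, for a chosen $\ell$. By (J), the dimensions agree at such points. ∎
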